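# Duality for coherent theories with a set of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that categorical pretopoi, those whose models are all retracts of one model, are dual to profinite monoids. We extend this duality to all pretopoi with an essentially small category of models. Their duals are profinite categories. The same proof works for bounded ∞-pretopoi, where it removes the layeredness hypothesis from the Hochster duality of Barwick, Glasman and Haine. We also characterise categoricity syntactically, and determine exactly when an ω-categorical coherent theory is recovered from the actions of its endomorphism monoid.

## 1. Introduction

### Previous results

Ye [Y] proves that the 2-category of categorical pretopoi is dual to the 2-category $\mathbf{ProMon}$ of profinite monoids, continuous semigroup homomorphisms and conjugations. A pointed version is due to Uramoto [U]. The strongest related results that I know are the following.

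* Van Dobben de Bruyn [D1] treats pretopoi with a **finite** jointly conservative family of finite-set-valued models. Each is the category of finite continuous actions of a category with finitely many objects and profinite hom-sets. Pretopoi with a finite category of models were also treated by Ye; see [Y, §1.1].
* Barwick, Glasman and Haine [BGH] identify pro-objects in π-finite **layered** ∞-categories with bounded coherent ∞-topoi whose category of points is layered (see also [H, Appendix A]). Layered means that every endomorphism is invertible, which excludes all monoids except groups. The groupoid case is due to Lurie [SAG, Appendix E].
* An arbitrary pretopos can be reconstructed from its ultracategory or condensed category of models [M, L]; see [D2, CE] for recent developments. These structures are indexed by all ultrafilters or all profinite sets. Ye's stated goal is to find theories for which a topology suffices.

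We remove both the finiteness of the family and the layeredness.

### Two settings

Sections 2–4 and 6 apply in each of two settings.

| | Ordinary setting | Higher setting |
|---|---|---|
| category | category | ∞-category |
| $\mathcal S$ | sets | spaces |
| $\mathcal F$ | finite sets | π-finite spaces |
| pretopos | essentially small pretopos | bounded ∞-pretopos |

A space is π-finite if it is truncated and all its homotopy sets are finite. An ∞-pretopos is bounded if it is essentially small and all its objects are truncated. In the ordinary setting every object is 0-truncated. Limits, colimits and pro-objects of categories are taken up to coherent isomorphism unless called *strict*.

A *morphism* of pretopoi preserves finite limits, finite coproducts and effective epimorphisms. Write $\mathrm{PT}(C,C')$ for the category of morphisms and all natural transformations, and put $\mathrm{Mod}(C)=\mathrm{PT}(C,\mathcal S)$.

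A category is *π-finite* if it has finitely many isomorphism classes and its mapping spaces lie in $\mathcal F$. Let $\mathbf K$ be the category of idempotent complete π-finite categories. Write $\mathrm{Kar}$ for idempotent completion.

### New results

**Theorem A** (both settings). *For a pretopos $C$ the following are equivalent.*

1. *$\mathrm{Mod}(C)$ is essentially small.*
2. *$C$ is* sortwise finite: *every model takes values in $\mathcal F$.*
3. *$C\simeq\operatorname{colim}_i\mathcal F^{K_i}$ for a pro-object $(K_i)$ of $\mathbf K$.*

*The construction in (3) is an equivalence from $\mathrm{Pro}(\mathbf K)^{\mathrm{op}}$ to the category of sortwise finite pretopoi. It also accounts for non-invertible 2-cells:*
$$\mathrm{PT}\big(\operatorname{colim}_i\mathcal F^{K_i},\ \operatorname{colim}_j\mathcal F^{L_j}\big)\simeq\lim_i\operatorname{colim}_j\mathrm{Fun}(L_j,K_i).\tag{1}$$
*In particular $\mathrm{Mod}(\operatorname{colim}_i\mathcal F^{K_i})\simeq\lim_iK_i$.*

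In the ordinary setting the duality has a concrete topological form. A *topological category* is a category internal to topological spaces. It is *profinite* if it is a strict cofiltered limit of finite categories with the discrete topology. Let $\mathrm{Fin}$ be a skeleton of finite sets, with the discrete topology. Let $\mathrm{Fin}[K]$ be the category of continuous functors $K\to\mathrm{Fin}$ and continuous natural transformations.

Define a 2-category $\mathbf{ProCat}$ as follows.

* Objects are profinite categories with extremally disconnected space of objects.
* 1-cells are continuous *semifunctors*, which preserve sources, targets and composition, but not necessarily identities.
* A 2-cell $F\Rightarrow G$ is a continuous family $a_x:Fx\to Gx$ with $a_xF(1_x)=a_x$ and $a_yF(u)=G(u)a_x$ for all $u:x\to y$.

Its full sub-2-category of one-object categories is exactly $\mathbf{ProMon}$.

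**Theorem B** (ordinary setting).

1. *$K\mapsto\mathrm{Fin}[K]$ is a duality of 2-categories between $\mathbf{ProCat}$ and sortwise finite pretopoi.*
2. *If $C$ is sortwise finite, then $\operatorname{Spec}C=\mathrm{PT}(C,\mathrm{Fin})$, with the topology of pointwise convergence, is profinite, and $C\simeq\mathrm{Fin}[\operatorname{Spec}C]$.*
3. *For every topological category $K$ with compact object space, $\mathrm{Fin}[K]$ is a sortwise finite pretopos.*

This is optimal in two senses. By B(3), compact categories represent no further pretopoi through their finite actions. By Theorem A, no further pretopos has a category of models equivalent to the underlying category of a topological category.

For an example, take $n\ge2$ and the theory of modules with at most $n$ elements over $\mathbb F_2[t_1,t_2,\dots]$. It is sortwise finite. Its nonzero models have non-invertible endomorphisms, so the duality of [BGH] does not apply. The formulas $t_ix=0$ define infinitely many subobjects of one sort. Hence there is no finite conservative family of finite models, and [Y, U, D1] do not apply either.

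**Theorem C** (both settings). *For a pretopos $C$ the following are equivalent.*

1. *$C$ is categorical.*
2. *$C$ has a conservative model $A:C\to\mathcal F$.*
3. *Every object of $C$ is bounded (§2), $0\not\simeq1$, and for all proper subobjects $U\subset X$ and $V\subset Y$, the subobject $(U\times Y)\cup(X\times V)$ of $X\times Y$ is proper.*
4. *$C\simeq\operatorname{colim}_i\mathcal F^{B\Gamma_i}$ for a pro-object $(\Gamma_i)$ of monoids in $\mathcal F$.*

*Moreover $\mathrm{Pro}(\mathrm{Mon}(\mathcal F))$ is dual to the category of pairs $(C,A)$ as in (2).*

In the ordinary setting only the syntactic condition (3) is new; the rest follows from [Y, U]. In the higher setting, where monoid means $E_1$-monoid, I know of no earlier version.

Ye also proposes studying ω-categorical theories by duality. In the ordinary setting, call a countable pretopos *ω-categorical* if it has a countable model $A$ of which every countable model is a retract. Give $\Gamma=\mathrm{End}(A)$ the uniformity of pointwise convergence. Let $\mathrm{Set}[\Gamma]$ be the category of $\Gamma$-sets in which every element $z$ has a *support*: an element $a$ of some $A(X)$ such that $fa=ga$ implies $fz=gz$. For profinite $\Gamma$ these are the continuous actions.

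**Theorem D.** *Let $C$ be ω-categorical.*

1. *$A$ induces an equivalence $\mathrm{Sh}(C)\simeq\mathrm{Set}[\Gamma]$ if and only if every lattice $\mathrm{Sub}_C(X)$ satisfies the descending chain condition.*
2. *If $C$ and $C'$ are ω-categorical and satisfy this condition, then $\mathrm{PT}(C',C)$ is equivalent to the category of uniformly continuous semigroup homomorphisms $\rho:\Gamma\to\Gamma'$ for which $Z\mapsto\rho(1)Z$ preserves coherent objects, with conjugations as arrows.*
3. *There are uncountably many inequivalent ω-categorical pretopoi with the same uniform monoid $\Gamma$.*

Classically ω-categorical theories have finite subobject lattices. Reconstruction in that case goes back to Coquand and Ahlbrandt–Ziegler [AZ]; see [BJ] for endomorphism monoids and [R] for toposes of monoid actions. What Theorem D adds is the exact criterion and the counterexample. I do not characterise the monoids that occur in it.

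## 2. Preliminaries

We use two standard facts. For the ordinary setting see [SGA4, VI]. For the higher setting see [SAG, Theorem A.4.0.5 and §§A.6–A.8].

**(P1)** Every pretopos $C$ embeds, by a fully faithful morphism, in a topos $E$ with enough points. One takes sheaves for the effective epimorphism topology (hypercomplete sheaves in the higher setting) and applies Deligne's theorem. In particular the models of $C$ are jointly conservative. Also $C$ is *closed under quotients* in $E$: if $U\to X$ is an effective epimorphism and $U,\ U\times_XU\in C$, then $X\in C$.

**(P2)** Filtered colimits of pretopoi are computed on underlying categories, and $\mathrm{PT}(\operatorname{colim}C_i,C')\simeq\lim\mathrm{PT}(C_i,C')$.

Call a condition on a diagram *finitary* if it says that each of finitely many maps is invertible or an effective epimorphism, where the maps are built from the diagram by operations preserved by all morphisms. A map is an effective epimorphism exactly when the inclusion of its image is invertible. Hence a finitary condition has three properties:

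* it is preserved by morphisms;
* it is reflected by jointly conservative families of morphisms;
* if it holds for the image of a diagram in a filtered colimit, it holds at some stage.

### Bounded objects

Let $b\geq 1$. A map $Y\to Z$ has *degree $\le b$* if the partial diagonals give an effective epimorphism
$$\coprod_{0\le i<j\le b}Y^{\times_Zb}\longrightarrow Y^{\times_Z(b+1)}.$$
In $\mathcal S$ this says that every fibre has at most $b$ components.

For an object $X$, let $\delta_0$ be the map $X\to1$, and let $\delta_{m+1}$ be the diagonal of $\delta_m$. In $\mathcal S$, the nonempty fibres of $\delta_m$ are the spaces $\Omega^m(X,x)$.

Call $X$ *$b$-bounded* if $\delta_{b+2}$ is invertible and $\delta_0,\dots,\delta_b$ have degree $\le b$. Call it *bounded* if it is $b$-bounded for some $b$. Being $b$-bounded is finitary. A space is $b$-bounded exactly when it is $b$-truncated and all its homotopy sets have at most $b$ elements, and this passes to retracts. A diagram is $b$-bounded if its values are.

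A *shape* is a finite simplicial set or a π-finite category.

**Lemma 1.** *Let $J$ be a shape.*

*(a) For each $n\geq 0$ there is a map $J'\to J$ from a finite simplicial set such that $\mathrm{Fun}(J,Q)\simeq\mathrm{Fun}(J',Q)$ whenever $Q$ has $n$-truncated mapping spaces.*

*(b) Let $F:J\to\mathcal F$, and let $D$ be a $J$-diagram of truncated objects in a category with finite limits. The weighted limit $\{F,D\}$, defined by*
$$\mathrm{Map}(X,\{F,D\})=\mathrm{Nat}(F,\mathrm{Map}(X,D-)),$$
*exists and is preserved by left exact functors. In $\mathcal S$ it is $\mathrm{Nat}(F,D)$, and it lies in $\mathcal F$ if $D$ is $\mathcal F$-valued.*

*(c) There are finitely many $b$-bounded diagrams $J\to\mathcal S$ up to isomorphism.*

*Proof.* All of this is elementary in the ordinary setting, so consider the higher one.

(a) Let $K$ be π-finite and $T$ a finite simplicial set. The space $\mathrm{Fun}(T,K)^\simeq$ is built by finite limits from $K^\simeq$ and $\mathrm{Fun}(\Delta^1,K)^\simeq$, so it is π-finite.

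In a minimal model of $K$ [HTT, §2.3.3], the $m$-simplices with given boundary correspond to the components of a fibre of
$$\mathrm{Fun}(\Delta^m,K)^\simeq\to\mathrm{Fun}(\partial\Delta^m,K)^\simeq.$$
By induction, this model has finitely many simplices in each dimension. Its $(n+2)$-skeleton serves as $J'$, because $Q$ is equivalent to an $(n+1)$-category [HTT, §2.3.4], which is $(n+2)$-coskeletal.

(b) Choose $n$ such that $F$ and $D$ are $n$-truncated. By (a), with $Q$ the category of $n$-truncated spaces, we may assume that $J$ is a finite simplicial set.

If $J=\Delta^0$, the weighted limit is the power $D^F$. This is a finite limit by (a) applied to the shape $F$. If $J=\Delta^1$, it is $D_0^{F_0}\times_{D_1^{F_0}}D_1^{F_1}$. Up to categorical equivalence, any finite simplicial set is built from $\emptyset$, $\Delta^0$ and $\Delta^1$ by finitely many homotopy pushouts. A pushout of shapes gives a pullback of weighted limits.

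(c) A π-finite space has a model with finite skeleta, so its cohomology groups with finite local coefficients are finite. Induction on Postnikov towers shows that there are finitely many $b$-bounded spaces. By (b) they form a π-finite category $\mathcal F_b$. By (a) and its proof, $\mathrm{Fun}(J,\mathcal F_b)^\simeq$ is π-finite. ∎

Applying (c) to retracts of representables shows that $\mathrm{Kar}\,K\in\mathbf K$ for every π-finite $K$.

**Lemma 2.** *Conditions (1) and (2) of Theorem A are each equivalent to the condition that every object of $C$ is bounded.*

*Proof.* If all objects are bounded, then (2) holds. Also (2) implies (1), since $\mathrm{Fun}(C,\mathcal F)$ is essentially small.

For the remaining implication we use ultraproducts $\operatorname{colim}_{U\in\mathcal U}\prod_{i\in U}M_i$. In $\mathcal S$ they commute with finite limits and with $\pi_0$. Effective epimorphisms are the $\pi_0$-surjections, and finite coproduct diagrams are the finite families of monomorphisms that partition $\pi_0$. So an ultraproduct of models is a model.

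Suppose $X$ is not bounded. Since $X$ is truncated, $\delta_m$ is invertible for large $m$. Hence some $\delta_m$ has no finite bound on its degree. By (P1), for each $b$ there is a model $M_b$ in which some fibre of $\delta_m$ has more than $b$ components.

Given a set $\Lambda$, choose an ultrafilter on the set of its finite subsets that contains $\{s:\lambda\in s\}$ for every $\lambda\in\Lambda$. In the ultraproduct of the models $M_{|s|}$, some fibre of $\delta_m$ has at least $|\Lambda|$ components. As $\Lambda$ is arbitrary, (1) fails. ∎

## 3. Classifying a finite family of diagrams

A *specification* $(J,K)$ consists of a shape $J$ and a full subcategory $K\subset\mathrm{Fun}(J,\mathcal F)$ that is closed under retracts and has finitely many isomorphism classes. By Lemma 1(b), $K\in\mathbf K$.

A diagram $D:J\to C$ in a pretopos has *type $K$* if $MD\in K$ for every model $M$. These diagrams form a full subcategory $K(C)\subset\mathrm{Fun}(J,C)$.

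**Lemma 3.** *Having type $K$ is a finitary condition. In particular it can be checked on any jointly conservative family of models.*

*Proof.* Choose $b$ such that all members of $K$ are $b$-bounded. Consider the following condition: $D$ is $b$-bounded, and for every $b$-bounded $R:J\to\mathcal F$ the map
$$\coprod_{F\in K}\ \coprod_{[u]\in\pi_0\mathrm{Nat}(R,F)}\{F,D\}\xrightarrow{\ (u^*)\ }\{R,D\}\tag{2}$$
is an effective epimorphism. Here $R$ and $F$ run over isomorphism classes. By Lemma 1 the condition is finitary.

For a diagram $D$ in $\mathcal S$, the map (2) is an effective epimorphism exactly when every map $R\to D$ factors through a member of $K$. This holds if $D\in K$. Conversely, if the condition holds, take $R=D$ and the identity map. Then $D$ is a retract of a member of $K$, so $D\in K$.

By (P1), the condition therefore characterises type $K$ in every pretopos. ∎

Let $\tau:J\to\mathcal F^K$ be the tautological diagram, $\tau(j)(G)=G(j)$. For $F\in K$ put $h^F=\mathrm{Map}_K(F,-)\in\mathcal F^K$. Since $K$ is a full subcategory,
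$$\{F,\tau\}\simeq h^F\quad\text{naturally in }F.\tag{3}$$

**Lemma 4.** *Let $\mathcal G$ be a replete full subcategory of $\mathcal F^K$ that contains every $h^F$ and is closed under finite limits, finite coproducts and quotients. Then $\mathcal G=\mathcal F^K$.*

*Proof.* We show by induction on $n\ge-2$ that if $X\to Y$ is $n$-truncated and $Y\in\mathcal G$, then $X\in\mathcal G$. Taking $Y=1$ gives the lemma. The case $n=-2$ is trivial.

For the inductive step, use the Yoneda lemma to choose an effective epimorphism $U\to X$ with $U$ a finite coproduct of objects $h^F$. Then $U\times_YU\in\mathcal G$. The map $U\times_XU\to U\times_YU$ is a pullback of the diagonal of $X\to Y$, so it is $(n-1)$-truncated. Hence $U\times_XU\in\mathcal G$, and so $X\in\mathcal G$. ∎

The next result is a finitary form of Diaconescu's theorem on flat functors.

**Proposition 5.** *For every pretopos $C$, the functor $\theta\mapsto\theta\tau$ is an equivalence $\mathrm{PT}(\mathcal F^K,C)\simeq K(C)$.*

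*Proof.* The evaluations $\mathrm{ev}_G$, for $G\in K$, are jointly conservative models of $\mathcal F^K$, and $\mathrm{ev}_G\tau=G$. By Lemma 3, $\tau$ has type $K$. Hence so does every $\theta\tau$.

*Construction of the inverse.* Take $C\subset E$ as in (P1). For $D\in K(C)$, let $L_D:\mathcal S^K\to E$ be the colimit-preserving extension of the functor $h^F\mapsto\{F,D\}$ on $K^{\mathrm{op}}$.

Let $p:E\to\mathcal S$ be the inverse image of a point, and put $G=pD\in K$. By Lemma 1(b),
$$pL_D(h^F)\simeq\mathrm{Nat}(F,G)=\mathrm{ev}_G(h^F),$$
naturally in $F$. Both $pL_D$ and $\mathrm{ev}_G$ preserve colimits, so they are equivalent. Since $E$ has enough points, $L_D$ is left exact. By Lemma 4 and (P1), it carries $\mathcal F^K$ into $C$. It thus restricts to a morphism $\mathcal F^K\to C$, functorially in $D$.

*The equivalence $L_D\tau\simeq D$.* Consider the functor
$$\mathrm{Fun}(J,E)\to\mathrm{Fun}(K^{\mathrm{op}},E),\qquad D\mapsto\{-,D\}.$$
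It has a left adjoint, which sends $P$ to the diagram $j\mapsto\int^{F\in K}F(j)\times P(F)$. The counit is a natural map $L_D\tau\to D$.

Let $D\in K(C)$. A point $p$ commutes with the left adjoint and with the formation of $\{-,D\}$. So it carries this counit to the corresponding counit in $\mathcal S$ at $G=pD\in K$. In $\mathcal S$, the left adjoint sends the presheaf represented by $G$ to $G$. The unit at this presheaf is invertible because $K$ is full. By a triangle identity, the counit at $G$ is invertible. Hence $L_D\tau\to D$ is invertible.

*The equivalence $L_{\theta\tau}\simeq\theta$.* By (3) and Lemma 1(b), $\theta(h^F)\simeq\{F,\theta\tau\}$. Thus $L_{\theta\tau}|_{\mathcal F^K}$ is the left Kan extension, computed in $E$, of the restriction of $\theta$ to the objects $h^F$. This gives a map $L_{\theta\tau}|_{\mathcal F^K}\to\theta$, natural in $\theta$ and invertible at each $h^F$. Both functors are morphisms, so the map is invertible by Lemma 4. ∎

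**Corollary 6.** *Let $K,L\in\mathbf K$. Then $\mathrm{Fun}(L,K)\simeq\mathrm{PT}(\mathcal F^K,\mathcal F^L)$, and $\mathrm{PT}(\mathcal F^K,-)$ preserves filtered colimits.*

*Proof.* Since $K$ is idempotent complete, the Yoneda embedding makes it a specification with shape $J=K^{\mathrm{op}}$. By Lemma 3, a diagram $J\to\mathcal F^L$ has type $K$ exactly when its evaluation at every object of $L$ lies in $K$. So $K(\mathcal F^L)\simeq\mathrm{Fun}(L,K)$, and Proposition 5 gives the first claim.

Let $C=\operatorname{colim}C_i$ be a filtered colimit. For each $n$, the category of $n$-truncated objects of $C$ is the colimit of those of the $C_i$. Lemma 1(a) then gives $\mathrm{Fun}(J,C)\simeq\operatorname{colim}\mathrm{Fun}(J,C_i)$. By Lemma 3 this restricts to $K(C)\simeq\operatorname{colim}K(C_i)$. ∎

## 4. Proof of Theorem A

Regard a pretopos $C$ as a small simplicial set, using its nerve in the ordinary setting. It is the filtered union of its finite simplicial subsets $J$.

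**Proposition 7.** *Let $C$ be sortwise finite, and let $\mathcal M$ be a jointly conservative family of models. Let $K_J\subset\mathrm{Fun}(J,\mathcal F)$ consist of the retracts of the diagrams $M|_J$ with $M\in\mathcal M$. Then:*

*(a) $(J,K_J)$ is a specification;*

*(b) a functor $G:C\to\mathcal S$ is a model if and only if $G|_J\in K_J$ for all $J$;*

*(c) the tautological diagrams induce an equivalence $C\simeq\operatorname{colim}_J\mathcal F^{K_J}$.*

*Proof.* (a) By Lemma 2, the finitely many vertices of $J$ are $b$-bounded for a common $b$. So every member of $K_J$ is $b$-bounded, and Lemma 1(c) applies.

(b) By Lemma 3, the inclusion $J\to C$ has type $K_J$. This gives one direction.

For the other, any given finite limit cone, finite coproduct cocone or effective epimorphism of $C$ lies in some $J$. It is preserved by every $M\in\mathcal M$. In $\mathcal S$ these three kinds of diagram are closed under retracts, so it is also preserved by $G$.

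(c) Restriction makes $(K_J)$ an inverse system, compatibly with the tautological diagrams. For any pretopos $C'$, (P2) and Proposition 5 give
$$\mathrm{PT}(\operatorname{colim}_J\mathcal F^{K_J},C')\simeq\lim_JK_J(C')\ \subset\ \lim_J\mathrm{Fun}(J,C')\simeq\mathrm{Fun}(C,C').$$
This full subcategory consists of the functors $\varphi$ such that $N\varphi|_J\in K_J$ for all $J$ and all models $N$ of $C'$. By (b), this says that every $N\varphi$ is a model. By (P1), that says that $\varphi$ is a morphism.

So the subcategory is $\mathrm{PT}(C,C')$, naturally in $C'$. The Yoneda lemma gives (c). ∎

*Proof of Theorem A.* Lemma 2 gives (1)⇔(2). Proposition 7, applied to all models, gives (2)⇒(3). Every object of $\mathcal F^{K_i}$ is bounded and morphisms preserve boundedness, so (3)⇒(2).

Formula (1) follows from (P2) and Corollary 6. Passing to maximal subgroupoids, which commutes with limits and filtered colimits, gives full faithfulness on $\mathrm{Pro}(\mathbf K)^{\mathrm{op}}$. Taking every $L_j$ to be a point computes the models. ∎

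## 5. Proof of Theorem B

We work in the ordinary setting and write $\mathrm{Fun}^c$ for categories of continuous functors.

**Part (3).** Fix finite limit and colimit functors on $\mathrm{Fin}$. Composing with them preserves continuity. So $\mathrm{Fin}[K]$ is a pretopos whose operations are computed objectwise, and the evaluations are jointly conservative. If the object space is compact, a continuous functor takes finitely many values on objects. It is therefore bounded.

**Strict limits.** Suppose $K=\lim K_i$ is a strict cofiltered limit of finite categories. Then
$$\mathrm{Fin}[K]\simeq\operatorname{colim}_i\mathrm{Fin}^{K_i}.\tag{4}$$
Indeed, a continuous map from a cofiltered limit of finite sets to a discrete set factors through some stage. Two maps on one stage that agree on the limit agree at a later stage. Apply these facts to objects, arrows and composable pairs.

**Part (2).** Apply Proposition 7 with $\mathcal F=\mathrm{Fin}$ and $\mathcal M$ the set of all $\mathrm{Fin}$-valued models. The $K_J$ form a strict inverse system of finite categories. By 7(b), its strict limit is $\operatorname{Spec}C$ with the pointwise topology. Now use 7(c) and (4).

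**Part (1): the 2-functor.** For $K=\lim K_i$ profinite, take the objects of $\mathrm{Kar}\,K$ to be the idempotents of $K$. Then $\mathrm{Kar}\,K=\lim\mathrm{Kar}\,K_i$ is profinite, and $\mathrm{Fin}[\mathrm{Kar}\,K]\simeq\mathrm{Fin}[K]$ by (4). Unwinding the definitions gives
$$\mathbf{ProCat}(L,K)\cong\mathrm{Fun}^c(L,\mathrm{Kar}\,K).$$

A semifunctor $F$ induces a functor $\mathrm{Kar}\,L\to\mathrm{Kar}\,K$ by $e\mapsto F(e)$. A 2-cell $a:F\Rightarrow G$ induces the transformation whose component at an idempotent $e$ on $x$ is $a_xF(e)$. This makes $K\mapsto\mathrm{Fin}[\mathrm{Kar}\,K]$ a 2-functor, contravariant on 1-cells.

**It is an equivalence on hom-categories.** Put $K'=\mathrm{Kar}\,K$, $K_i'=\mathrm{Kar}\,K_i$ and $C=\mathrm{Fin}[K']$. Evaluation is a continuous functor $\varepsilon:K'\to\operatorname{Spec}C$. By Theorem A and (4), its underlying functor is the comparison from the strict limit of the $K'_i$ to their pseudo-limit. So it is fully faithful.

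It is also essentially surjective. Given an object $(x_i)$ of the pseudo-limit, the sets
$$\{(y,\psi): y\in K'_i,\ \psi:y\cong x_i\}$$
form an inverse system of nonempty finite sets. A point of its limit gives an object of $K'$ isomorphic to $(x_i)$.

Currying identifies $\mathrm{PT}(C,\mathrm{Fin}[L])$ with $\mathrm{Fun}^c(L,\operatorname{Spec}C)$. So for $L\in\mathbf{ProCat}$ we must show that
$$\varepsilon_*:\mathrm{Fun}^c(L,K')\to\mathrm{Fun}^c(L,\operatorname{Spec}C)$$
is an equivalence.

The arrow space of $K'$ maps continuously and bijectively to the space of triples $(x,y,u:\varepsilon x\to\varepsilon y)$. Both spaces are compact Hausdorff, so this map is a homeomorphism. Hence $\varepsilon_*$ is fully faithful.

Let $W$ be the compact Hausdorff space of tuples $(x,M,\psi,\psi^{-1})$ with $\psi:\varepsilon x\cong M$. It surjects onto the object space of $\operatorname{Spec}C$. By Gleason's theorem [G], extremally disconnected compact Hausdorff spaces are projective among compact Hausdorff spaces. So the object map of any continuous functor $H:L\to\operatorname{Spec}C$ lifts continuously to $W$, say by $l\mapsto(x_l,Hl,\psi_l,\psi_l^{-1})$.

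Send $l$ to $x_l$, and send $u:l\to l'$ to $\varepsilon^{-1}(\psi_{l'}^{-1}H(u)\psi_l)$. This is a continuous functor $L\to K'$, and $\psi$ is a continuous isomorphism from its composite with $\varepsilon$ to $H$.

**It is essentially surjective.** Let $C$ be sortwise finite, with $K_J$ as in the proof of (2). Choose a continuous surjection from an extremally disconnected compact Hausdorff space $S$ onto the object space of $\operatorname{Spec}C$. The Stone–Čech compactification of the underlying set will do.

Consider the pairs $(J,P)$, where $P$ is a finite clopen partition of $S$ on whose blocks the map $S\to\mathrm{ob}\,K_J$ is constant. These pairs form a directed set. Let $K_{J,P}$ have object set $P$, with hom-sets taken from $K_J$. The strict limit $K=\lim K_{J,P}$ is profinite and has object space $S$.

The functor $K_{J,P}\to K_J$ is fully faithful, and every object of $K_J$ is a retract of one in its image. Therefore $\mathrm{Fin}^{K_J}\simeq\mathrm{Fin}^{K_{J,P}}$. By (4) and Proposition 7(c), $\mathrm{Fin}[K]\simeq C$. ∎

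The Boolean half of Ye's theorem extends too. This answers the question in [Y, §2] of when the models form a groupoid. For the higher analogue see [SAG, §E.3].

**Corollary 8.** *For an ordinary pretopos $C$ the following are equivalent: (i) $\mathrm{Mod}(C)$ is a groupoid; (ii) $C\simeq\mathrm{Fin}[K]$ for a groupoid $K\in\mathbf{ProCat}$; (iii) $C$ is Boolean and sortwise finite.*

*Proof.* Assume (i). The diagonal map from a model to any of its ultrapowers is invertible, which forces all its values to be finite. So $C\simeq\mathrm{Fin}[K]$ for some $K\in\mathbf{ProCat}$. Since $K$ embeds fully faithfully in $\mathrm{Mod}(C)$, it is a groupoid.

Assume (ii). Objectwise complements of subfunctors are subfunctors, so (iii) holds.

Assume (iii). Diagonals are complemented, so maps of models are injective. The statement "$X$ has at least $n$ elements" is a complemented subobject of $1$, so maps of models preserve and reflect it. All values are finite, so maps of models are bijective. ∎

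## 6. Proof of Theorem C

We return to both settings.

**(1)⇒(2).** Suppose every model is a retract of $A$. Then $\mathrm{Mod}(C)$ is essentially small, so $A$ is $\mathcal F$-valued. A map inverted by $A$ is inverted by all its retracts, so $A$ is conservative by (P1).

**(2)⇒(3).** The model $A$ reflects boundedness. It preserves products and unions, and it preserves and reflects properness of subobjects. The conditions in (3) hold in $\mathcal F$, so they hold in $C$.

**(3)⇒(2).** Take finitely many proper subobjects $U_k\subset X_k$. By induction, the union of their inverse images in $\prod X_k$ is proper. By (P1) it stays proper in some model, and then every $U_k$ stays proper in that model.

An ultraproduct over all such finite families, as in Lemma 2, gives a model $A$ in which every proper subobject stays proper. So $A$ reflects effective epimorphisms.

If $A(f)$ is invertible, then $f$ and all its iterated diagonals are effective epimorphisms. Some iterated diagonal is invertible, and an effective epimorphism with invertible diagonal is invertible. By descending induction $f$ is invertible. Thus $A$ is conservative. It is $\mathcal F$-valued because all objects are bounded.

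**(2)⇒(4) and (2)⇒(1).** Since (2) implies (3), $C$ is sortwise finite. Apply Proposition 7 with $\mathcal M=\{A\}$. Then $K_J\simeq\mathrm{Kar}\,B\Gamma_J$, where $\Gamma_J=\mathrm{End}(A|_J)$, and the transition functors preserve the base points $A|_J$. This gives (4), with $A$ corresponding to the forgetful functor.

Let $M$ be any model. Let $R_J$ be the fibre over the identity of the composition map
$$\mathrm{Nat}(M|_J,A|_J)\times\mathrm{Nat}(A|_J,M|_J)\to\mathrm{Nat}(M|_J,M|_J).$$
It lies in $\mathcal F$, and it is nonempty by Proposition 7(b). A point of $\lim_JR_J$ exhibits $M$ as a retract of $A$.

To find such a point, regard each $R_J$ as a groupoid in $\mathbf K$. By Theorem A,
$$\lim_JR_J\simeq\mathrm{Mod}(\operatorname{colim}_J\mathcal F^{R_J}).$$
The map $0\to1$ is not invertible at any stage, so it is not invertible in the colimit. By (P1) the colimit has a model. This proves (1).

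**(4)⇒(2).** The forgetful functors $\mathcal F^{B\Gamma_i}\to\mathcal F$ are compatible and conservative. They induce a conservative model of the colimit.

**The pointed duality.** Monoid maps $\Gamma'\to\Gamma$ are the same as pointed functors $B\Gamma'\to B\Gamma$, and hence as pointed functors $\mathrm{Kar}\,B\Gamma'\to\mathrm{Kar}\,B\Gamma$.

In formula (1), pass to maximal subgroupoids and take the fibre of evaluation at the base point. Fibres commute with limits and filtered colimits. So the space of maps of pairs is $\lim_i\operatorname{colim}_j\mathrm{Map}_{\mathrm{Mon}}(\Gamma'_j,\Gamma_i)$, which gives full faithfulness. Essential surjectivity was shown in (2)⇒(4). ∎

In particular, restricting Theorem B to one-object categories recovers Ye's duality.

## 7. Proof of Theorem D

For a model $M$ and $a\in M(X)$, the *type* of $a$ is the prime filter
$$\{U\in\mathrm{Sub}_C(X):a\in M(U)\}.$$
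By compactness and the downward Löwenheim–Skolem theorem, countable models are jointly conservative, and every prime filter is the type of an element of a countable model. Split monomorphisms of models preserve types. Hence $A$ is conservative and realises every prime filter.

**Part (1), necessity.** Suppose $A$ induces an equivalence, and let $a\in A(X)$. Subobjects of $X$ in $\mathrm{Sh}(C)$ are unions of subobjects in $C$. So the orbit $\Gamma a$ is a union of sets $A(U)$. One of them contains $a$, and then $\Gamma a=A(U)$. By conservativity, $U$ is the least member of the type of $a$. Thus every prime filter of $\mathrm{Sub}_C(X)$ is principal.

We now imitate Cohen's argument for Noetherian rings. An infinite strictly descending chain generates a non-principal filter. By Zorn's lemma there is then a maximal non-principal filter $q$. It is proper and cannot be prime, so there are $U,V\notin q$ with $U\vee V\in q$.

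The filters generated by $q\cup\{U\}$ and $q\cup\{V\}$ are principal. We may take their generators to be $W\wedge U$ and $W\wedge V$ with a common $W\in q$. Then $W\wedge(U\vee V)$ belongs to $q$ and lies below every member of $q$. This is a contradiction.

**Part (1), sufficiency.** By the chain condition, the type of each element $a$ has a least member $U_a$. We claim that
$$\Gamma a=A(U_a).\tag{5}$$
One inclusion is clear. For the other, let $b\in A(U_a)$. For any element $a'$, the projection of $U_{(a,a')}$ belongs to the type of $a$, so it contains $U_a$. Hence there is $b'$ with $(b,b')\in A(U_{(a,a')})$.

Repeat this step along an enumeration of $\coprod_XA(X)$. The resulting assignment preserves membership in all subobjects of finite products, including diagonals and graphs of arrows. It is therefore an endomorphism of $A$ sending $a$ to $b$. This proves (5).

Next, a family $(X_k\to X)$ in $C$ is jointly surjective on $A$ exactly when some finite subfamily is jointly epimorphic. Indeed, if no finite subfamily is, the images generate a proper ideal. Some prime filter is disjoint from this ideal, and $A$ realises it.

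The functor $A:C\to\mathrm{Set}[\Gamma]$ is faithful, being conservative and left exact. It is also full. By (5), the graph of an equivariant map $A(X)\to A(Y)$ is a union of sets $A(U_k)$ with $U_k\subset X\times Y$. By the previous paragraph, finitely many of the $U_k$ cover $X$. If $U$ is their union, then $A(U)$ is the whole graph. So $U\to X$ is invertible by conservativity, and $U$ is the graph of the required arrow.

The category $\mathrm{Set}[\Gamma]$ is closed under finite limits and all colimits in the category of $\Gamma$-sets. It is generated by the orbits $\Gamma a$, because a support $a$ of $z$ gives an equivariant map $fa\mapsto fz$. By Giraud's theorem it is a topos, and by (5) it has $C$ as a full generating subcategory.

By the comparison lemma [SGA4, IV.1.2.1], $\mathrm{Set}[\Gamma]$ is the category of sheaves on $C$ for the jointly surjective families. We have just seen that these are the coherent covers.

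**Part (2).** A countable-valued morphism $C'\to\mathrm{Set}[\Gamma]$ is a countable model of $C'$ with a $\Gamma$-action in which every element has a support. The countable models of $C'$ form the category $\mathrm{Kar}\,B\Gamma'$. As in [Y], functors $B\Gamma\to\mathrm{Kar}\,B\Gamma'$ are semigroup homomorphisms $\rho$, and natural transformations are conjugations.

Since $\rho(f)a'=\rho(f)\rho(1)a'$, the support condition says exactly that $\rho$ is uniformly continuous. By part (1), $C$ and $C'$ are the categories of coherent objects of $\mathrm{Set}[\Gamma]$ and $\mathrm{Set}[\Gamma']$. So the morphism lands in $C$ exactly when $Z\mapsto\rho(1)Z$ preserves coherent objects.

**Part (3).** Let $S$ be a countably infinite Stone space. Let $T_S$ be the countable coherent theory with one sort, a constant $c$, and a unary predicate $P_U$ for each clopen $U\subset S$. Its axioms are
$$P_S(x),\qquad P_\emptyset(x)\leftrightarrow x=c,\qquad P_{U\cap V}\leftrightarrow P_U\wedge P_V,\qquad P_{U\cup V}\leftrightarrow P_U\vee P_V.$$

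In a model, each $x\ne c$ determines a point of $S$, which we call its colour. A homomorphism is a map that fixes $c$ and sends every other element either to $c$ or to an element of the same colour. Thus $\mathrm{Mod}(T_S)\simeq\prod_{s\in S}\mathrm{Set}_*$.

Every countable model is a retract of the model with $\aleph_0$ elements of each colour. So the classifying pretopos is ω-categorical, with
$$\Gamma\cong\prod_{s\in S}\mathrm{End}(\mathbb N,0).$$
This uniform monoid does not depend on the topology of $S$.

However, the pretopos determines that topology. The two-element models $E_s$, one for each colour, are exactly the models with precisely two endomorphisms. The ultraproduct of a family $(E_{s_i})$ along $\mathcal U$ is $E_{\lim_{\mathcal U}s_i}$. An equivalence of pretopoi induces an equivalence of categories of models that commutes with ultraproducts. It therefore induces a bijection of the spaces of colours that preserves ultrafilter limits, that is, a homeomorphism.

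The ordinal spaces $\omega^\alpha+1$, for $1\le\alpha<\omega_1$, have distinct Cantor–Bendixson ranks. They give uncountably many inequivalent pretopoi. ∎
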